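\documentclass{siamltex}
\usepackage{fullpage,enumerate,amsmath,amssymb,algorithm,algorithmic}
\newtheorem{remark}{Remark}[section]
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\argmin}{\mathop{\rm argmin}}
\newcommand{\dist}{\mathop{\rm dist}}
\def\norm#1{\|#1\|}
\def\ip#1{\langle #1\rangle}

\title{Randomly Permuted ADMM with a Penalty Independent of the Number of Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The alternating direction method of multipliers (ADMM) with $n$ blocks is known to converge on strongly convex problems when its penalty parameter is of order $1/n$. Updating the blocks in a fresh random order at each iteration is a popular way to stabilize the method. However, the general guarantees for this randomly permuted ADMM concern only the expected iterates, and only quadratic problems. In this paper, we determine when random permutation removes the factor $1/n$. If the dual step length $\tau$ is less than $1/2$, the unmodified method converges almost surely on every separable strongly convex problem that has a Lagrange multiplier, smooth or not, with a penalty that does not depend on $n$. Its ergodic rate is $O(1/K)$, with a constant that does not depend on $n$ either. For quadratic objectives the same holds for all $\tau\leq 1$. The threshold $1/2$ is exact: for $\tau\geq 1/2$ no such bound holds, and for $\tau>1/2$ the method can stall for exponentially many iterations with a penalty of order $1/n$. The random order is also necessary, since for every $\tau$ the cyclic method can diverge on a quadratic problem with a penalty of order $1/n$. The proofs compare one random sweep with a gradient flow of the dual function.
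\end{abstract}

\section{Introduction}
Chen, He, Ye and Yuan~\cite{CHYY} showed that the direct extension of ADMM to the problem
\begin{align}
(P):\ \min_{x=(x_1,\ldots,x_n)}\Big\{f(x):=\sum_{i=1}^n f_i(x_i):\ Ax:=\sum_{i=1}^n A_ix_i=b\Big\} \label{eq:P}
\end{align}
can diverge as soon as $n\geq 3$, even when the objective is strongly convex. One iteration of this method minimizes the augmented Lagrangian
\[
\cL_\beta(x;\lambda):=f(x)-\ip{\lambda,Ax-b}+\frac{\beta}{2}\norm{Ax-b}^2
\]
once in each block $x_i$, and then replaces $\lambda$ by $\lambda-\tau\beta(Ax-b)$. We call $\beta>0$ the \emph{penalty} and $\tau>0$ the \emph{dual step length}.

Unless stated otherwise, all spaces are Euclidean, $A\neq0$, and each $f_i$ is closed, proper and $\mu_i$-strongly convex. The $f_i$ may be non-smooth and may take the value $+\infty$. We assume that $(P)$ has a Karush--Kuhn--Tucker (KKT) point $(x^*,\lambda^*)$, that is, $Ax^*=b$ and $A_i^T\lambda^*\in\partial f_i(x_i^*)$ for all $i$. The scale-free measure of the penalty is
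\begin{align}
\omega:=\beta\max_{1\leq i\leq n}\frac{\norm{A_i}^2}{\mu_i}. \label{eq:omega}
\end{align}
When the blocks are updated in the cyclic order $1,\ldots,n$, the standard guarantee is the following.
\begin{theorem}~\cite{HY}
\label{thm:HY}
If $\tau=1$ and $\omega<\frac{2}{3(n-1)}$, then the cyclic ADMM converges to a solution of $(P)$.
\end{theorem}

The admissible penalty therefore vanishes as the number of blocks grows. Later analyses of the cyclic method weaken the strong convexity assumption, but they keep a penalty that shrinks with $n$~\cite{LMZ}, or they require an error bound and a problem-dependent dual step length~\cite{HL}.

Sun, Luo and Ye~\cite{SLY} proposed drawing a new uniformly random order of the blocks at each iteration. For this \emph{randomly permuted ADMM} (RP-ADMM) they proved the next theorem.
\begin{theorem}~\cite{SLY}
If $f\equiv0$, $A$ is square and nonsingular, and $\tau=1$, then the expected iterates of RP-ADMM converge to the solution of $Ax=b$.
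\end{theorem}

This result was extended to convex quadratic programs in~\cite{CLLY}. It leaves two questions open: whether the iterates themselves converge, and whether random permutation helps at all when the objective is not quadratic. For quadratic programs, \cite{MZY} gives a spectral condition for almost sure convergence that has to be checked for each instance, and \cite{CG} proves almost sure convergence when sufficiently many sweeps precede each multiplier update. Other randomized or parallel variants handle general convex objectives by changing the method, for instance by sampling blocks independently and updating the multiplier after each sample~\cite{GXZ}, or by adding proximal terms that grow with $n$~\cite{DLPY}. For unconstrained coordinate descent, Li and Sun~\cite{LS} recently proved that random permutation removes the dependence on $n$ from which the cyclic order suffers.

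In this paper, we answer both questions for strongly convex problems. We prove that RP-ADMM converges almost surely when $\tau<1/2$ and $\omega$ is below a constant that depends only on $\tau$, and we bound its errors by a quantity in which $n$ does not appear (Theorem~\ref{thm:main}). For quadratic objectives, the result covers the classical step length $\tau=1$. We then show that the two main hypotheses cannot be dropped. For general objectives the error bound is false for every $\tau\in[1/2,2)$, even with $\omega=O(1/n)$ (Theorem~\ref{thm:long}). With the cyclic order, the method can diverge for every $\tau\in(0,2)$ with $\omega=O(1/n)$, so the order $1/n$ in Theorem~\ref{thm:HY} is optimal (Theorem~\ref{thm:cyclic}). As far as we know, this is the first convergence theorem for RP-ADMM on non-quadratic problems that fails for the cyclic order.

Our results do not settle almost sure convergence in the absence of strong convexity, which includes the case $f\equiv0$ of~\cite{SLY}. Also, our numerical constants are very conservative, and we have not tried to optimize them.

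\section{Randomly Permuted ADMM and Its Dual Form}
\label{sec:dual}
The method is stated in \textbf{Algorithm~\ref{alg:rp}}. Strong convexity ensures that each subproblem has a unique solution.
\begin{algorithm}[h!]
\caption{RP-ADMM($x^0,\lambda^0$)}\label{alg:rp}
{\small
\begin{algorithmic}[1]
\STATE \textbf{input:} $x^0$, $\lambda^0$, $\beta>0$, $\tau>0$
\FOR{$k=0,1,2,\ldots$}
\STATE $x\gets x^k$; draw a uniformly random ordering of $\{1,\ldots,n\}$, independently of the past
\FOR{each $i$ in this order}
\STATE $x_i\gets\argmin_{x_i}\cL_\beta(x;\lambda^k)$
\ENDFOR
\STATE $x^{k+1}\gets x$, \quad $\lambda^{k+1}\gets\lambda^k-\tau\beta(Ax^{k+1}-b)$
\ENDFOR
\end{algorithmic}
}
\end{algorithm}

Fix a KKT point. Replace $x$ by $x-x^*$, $\lambda$ by $(\lambda-\lambda^*)/\beta$, and $f_i$ by $\beta^{-1}\big(f_i(x_i^*+\cdot)-f_i(x_i^*)-\ip{A_i^T\lambda^*,\cdot}\big)$. This changes neither the method nor $\omega$. Hence, in all proofs we assume that
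\begin{align}
\beta=1,\qquad b=0,\qquad x^*=0,\qquad \lambda^*=0,\qquad f_i\geq f_i(0)=0. \label{eq:normal}
\end{align}
Define
\[
d_i(r):=f_i^*(A_i^Tr),\qquad g_i:=\nabla d_i,\qquad d:=\sum_{i=1}^nd_i.
\]
Then $d\geq d(0)=0$, $g_i(0)=0$, and the Lagrange multipliers of $(P)$ are the zeros of $\nabla d$. Since $g_i(r)=A_i\nabla f_i^*(A_i^Tr)$ and $\norm{A_i}^2\leq\omega\mu_i$, we have
\begin{align}
\ip{g_i(r)-g_i(r'),r-r'}\geq\frac1\omega\norm{g_i(r)-g_i(r')}^2\qquad\forall\,r,r'. \label{eq:coco}
\end{align}

Consider one iteration, from $(x,\lambda)$ to $(x^+,\lambda^+)$. Let $z_i:=A_ix_i$, $s:=\sum_iz_i$ and $Z:=\sum_i\norm{z_i}^2$, and define $z_i^+$, $s^+$ and $Z^+$ from $x^+$ in the same way. We generate the random order by drawing independent times $t_1,\ldots,t_n$, uniform on $[0,1]$, and updating block $i$ at time $t_i$. Ties are broken by index. Let $r(t)$ be $\lambda$ minus the value of $Ax$ at time $t$, so that
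\[
r(0)=\lambda-s,\qquad r(1)=\lambda-s^+.
\]
The optimality condition for block $i$ is $A_i^Tr(t_i)\in\partial f_i(x_i^+)$. Therefore,
\begin{align}
r(t_i)+z_i^+=r(t_i-)+z_i,\qquad z_i^+=g_i(r(t_i)). \label{eq:jump}
\end{align}
Thus, at time $t_i$ the process $r$ is moved by the nonexpansive map $r\mapsto(I+g_i)^{-1}(r+z_i)$. This is the familiar dual description of block minimization as a Dykstra-type step; see, e.g., \cite{Tib}.

Let $r^{(i)}(t)$ be the process obtained by skipping block $i$. It is independent of $t_i$, and $r(t_i-)=r^{(i)}(t_i)$ almost surely. Hence, for every continuous function $F$ and every $T\in[0,1]$,
\begin{align}
\E\big[\mathbf{1}_{\{t_i\leq T\}}F(t_i,r(t_i-))\big]=\int_0^T\E F(t,r^{(i)}(t))\,dt. \label{eq:cond}
\end{align}
The processes $r$ and $r^{(i)}$ agree before $t_i$ and are moved by the same nonexpansive maps after $t_i$. Consequently,
\begin{align}
\norm{r(t)-r^{(i)}(t)}\leq\norm{z_i^+-z_i}\qquad\forall\,t\in[0,1]. \label{eq:delete}
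\end{align}
Bounding the effect of one deleted step in this way is the stability argument of \cite{HRS}, which was used for sampling without replacement in \cite{NJN,SKM}.

\section{Gradient Flow Approximation of a Random Sweep}
In this section the current iterate $(x,\lambda)$ is fixed, and expectations are taken over $t_1,\ldots,t_n$. We compare $r$ with the solution $\rho$ of
\begin{align}
\dot\rho(t)=s-\nabla d(\rho(t)),\qquad\rho(0)=\lambda-s, \label{eq:flow}
\end{align}
which is the gradient flow of $d-\ip{s,\cdot}$. The Lipschitz constant of $\nabla d$ can be as large as $n\omega$, but it does not enter the following estimate. Let
\begin{align}
Y:=\E\sum_{i=1}^n\norm{z_i^+-z_i}^2\leq 2Z+2\,\E Z^+. \label{eq:Y}
\end{align}

\begin{lemma}
\label{lem:couple}
Suppose that $\omega\leq1/2$. Then $\E\norm{r(T)-\rho(T)}^2\leq4Y$ for all $T\in[0,1]$.
\end{lemma}
\begin{proof}
Let $e:=r-\rho$, $v_i(t):=z_i-g_i(\rho(t))$ and $u_i:=z_i^+-g_i(\rho(t_i))$. Define
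\[
U:=\E\sum_i\mathbf{1}_{\{t_i\leq T\}}\norm{u_i}^2,\qquad W:=\E\sum_i\mathbf{1}_{\{t_i\leq T\}}\norm{v_i(t_i)}^2=\sum_i\int_0^T\norm{v_i(t)}^2dt.
\]
By \eqref{eq:jump}, $e(t_i)+u_i=e(t_i-)+v_i(t_i)$, and by \eqref{eq:coco}, $\ip{e(t_i),u_i}\geq\norm{u_i}^2/\omega$. Hence,
\[
\norm{e(t_i)}^2+\Big(1+\frac2\omega\Big)\norm{u_i}^2\leq\norm{e(t_i-)}^2+2\ip{e(t_i-),v_i(t_i)}+\norm{v_i(t_i)}^2.
\]
Between jumps, $\frac{d}{dt}\norm{e}^2=-2\sum_i\ip{e,v_i}$, because $\dot\rho=\sum_iv_i$. Adding these contributions over $[0,T]$ and using \eqref{eq:cond}, we obtain
\[
\E\norm{e(T)}^2+\Big(1+\frac2\omega\Big)U\leq W+2\sum_i\int_0^T\E\ip{r^{(i)}(t)-r(t),v_i(t)}\,dt\leq W+2\sqrt{YW},
\]
where the last step follows from \eqref{eq:delete} and the Cauchy--Schwarz inequality. Since $v_i(t_i)=u_i-(z_i^+-z_i)$, we have $\sqrt W\leq\sqrt U+\sqrt Y$. Therefore,
\[
\E\norm{e(T)}^2\leq3Y+4\sqrt{UY}-\frac2\omega U\leq(3+2\omega)Y\leq4Y.
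\]
\end{proof}

We need two properties of gradient flows. The first is the known fact that their trajectories are self-contracted~\cite{DLS}. The second is what produces the threshold $1/2$.
\begin{lemma}
\label{lem:flow}
Let $h$ be convex with a Lipschitz gradient, and let $\dot\rho=-\nabla h(\rho)$ on $[0,1]$. Then $\norm{\rho(t)-\rho(1)}\leq\norm{\rho(0)-\rho(1)}$ for all $t\in[0,1]$. Moreover, for every point $a$,
\begin{align}
h(\rho(1))-h(a)\leq\norm{\rho(1)-a}\,\big(\norm{\rho(0)-a}-\norm{\rho(1)-a}\big). \label{eq:sharp}
\end{align}
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:flow}.
\end{proof}

The next lemma bounds the growth of the multiplier. Its term $(1/\omega)Z^+$ will absorb all the approximation errors.
\begin{lemma}
\label{lem:mult}
Suppose that $\omega\leq1/2$ and $\tau\leq1$. Then
\begin{align}
\E\Big[\frac1\tau\norm{\lambda^+}^2-2\norm{s^+}^2+f(x^+)+\Big(\frac1\omega-13\Big)Z^+\Big]\leq\frac1\tau\norm{\lambda}^2+11\norm{s}^2+16Z. \label{eq:mult}
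\end{align}
\end{lemma}
\begin{proof}
Let $D:=\sum_i\ip{z_i^+,r(t_i)}$. Since $A_i^Tr(t_i)\in\partial f_i(x_i^+)$ and $f_i(0)=0$, we have $D\geq f(x^+)$. By \eqref{eq:coco}, $D\geq Z^+/\omega$. Take squared norms in the first equation of \eqref{eq:jump}, sum over $i$, and use \eqref{eq:cond} and \eqref{eq:delete}. With $\bar r:=\int_0^1\E r(t)\,dt$, this gives
\begin{align*}
\E\norm{r(1)}^2-\norm{r(0)}^2&=2\sum_i\int_0^1\E\ip{r^{(i)}(t),z_i}\,dt+Z-\E[Z^++2D]\\
&\leq2\ip{s,\bar r}+2\sqrt{ZY}+Z-\E[Z^++2D].
\end{align*}
Let $S:=\E\norm{s^+}^2$. Since $\lambda^+=\lambda-\tau s^+$, $r(0)=\lambda-s$ and $r(1)=\lambda-s^+$,
\begin{align}
\frac1\tau\big(\E\norm{\lambda^+}^2-\norm{\lambda}^2\big)&=\E\norm{r(1)}^2-\norm{r(0)}^2-2\ip{\lambda,s}+\norm{s}^2-(1-\tau)S\nonumber\\
&\leq\norm{s}^2+2\norm{s}\,\norm{\bar r-\lambda}+Y+2Z-\E[Z^++2D]. \label{eq:mult2}
\end{align}
Let $\hat s:=\lambda-\rho(1)$. Lemma~\ref{lem:couple} gives $\norm{\hat s}\leq\sqrt S+2\sqrt Y$, and Lemma~\ref{lem:flow} gives $\norm{\rho(t)-\rho(1)}\leq\norm{\hat s-s}$. Thus,
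\[
\norm{\bar r-\lambda}\leq2\sqrt Y+\norm{\hat s-s}+\norm{\hat s}\leq\norm{s}+2\sqrt S+6\sqrt Y,
\]
and so $2\norm{s}\,\norm{\bar r-\lambda}\leq10\norm{s}^2+2S+6Y$. Substituting this, \eqref{eq:Y} and $2D\geq f(x^+)+Z^+/\omega$ into \eqref{eq:mult2} proves \eqref{eq:mult}.
\end{proof}

\section{Convergence with a Penalty Independent of the Number of Blocks}
We consider two settings, each with its own constant $\kappa\in(0,1/8]$:
\begin{enumerate}[(i)]
\item the $f_i$ are general, $0<\tau<1/2$, and $\kappa:=\tau(1-2\tau)$;
\item the $f_i$ are quadratic functions, $0<\tau\leq1$, and $\kappa:=1/8$.
\end{enumerate}
Let $s^k$, $Z_k$, $Y_k$ and $\rho^k$ denote $s$, $Z$, $Y$ and $\rho$ for the iteration that starts at $(x^k,\lambda^k)$, and let $\E_k$ be the expectation conditional on the first $k$ iterations. Define
\begin{align}
a^0:=0,\qquad a^{k+1}:=\rho^k(1),\qquad\xi^k:=\lambda^k-(1-\tau)s^k-a^k. \label{eq:aux}
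\end{align}
Then $\xi^{k+1}=\lambda^k-s^{k+1}-\rho^k(1)$ is the final difference between the sweep and the flow. By Lemma~\ref{lem:couple}, if $\omega\leq1/2$,
\begin{align}
\E_k\norm{\xi^{k+1}}^2\leq4Y_k. \label{eq:xi}
\end{align}
In setting (i), let
\[
H_k:=d(a^k)+\Big(\frac{1+\tau}{2}-\frac\kappa4\Big)\norm{s^k}^2+\frac{26}{\kappa}\norm{\xi^k}^2.
\]
In setting (ii), $d(r)=\frac12\ip{r,Xr}$ for some $X\succeq0$. Here we put $M:=I-e^{-X}$ and let
\[
H_k:=\frac1\tau\ip{\lambda^k,M\lambda^k}+\frac12\norm{s^k}^2.
\]
In both settings $H_k\geq\frac13\norm{s^k}^2$.

\begin{lemma}
\label{lem:H}
Suppose that $\omega\leq1/2$. In either setting,
\begin{align}
\E_kH_{k+1}\leq H_k-\frac\kappa2\norm{s^k}^2+\frac{116}{\kappa}Y_k. \label{eq:H}
\end{align}
\end{lemma}
\begin{proof}
We drop the index $k$ and write $+$ for $k+1$. Let $\hat s:=\lambda-\rho(1)$, so that $s^+=\hat s-\xi^+$. By \eqref{eq:xi}, it suffices to prove that
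\begin{align}
H^+\leq H-\frac\kappa2\norm{s}^2+\frac{29}{\kappa}\norm{\xi^+}^2. \label{eq:Hpath}
\end{align}
\subsection*{Case 1: general objectives}
Let $c:=(1+\tau)/2$, $\Delta:=a^+-a$ and $w:=(1-\tau)s+\xi$. By \eqref{eq:aux}, $\rho(0)-a=\xi-\tau s$ and $\hat s=w-\Delta$. Applying \eqref{eq:sharp} to $h=d-\ip{s,\cdot}$ gives
\[
d(a^+)-d(a)\leq\ip{s,\Delta}+(\tau\norm{s}+\norm{\xi})\norm{\Delta}-\norm{\Delta}^2.
\]
We add $c\norm{\hat s}^2$ to both sides. Since $s-2cw=\tau^2s-(1+\tau)\xi$,
\begin{align*}
d(a^+)-d(a)+c\norm{\hat s}^2&\leq c\norm{w}^2+\big(\tau(1+\tau)\norm{s}+(2+\tau)\norm{\xi}\big)\norm{\Delta}-\frac{1-\tau}{2}\norm{\Delta}^2\\
&\leq c\big((1-\tau)\norm{s}+\norm{\xi}\big)^2+\frac{\big(\tau(1+\tau)\norm{s}+(2+\tau)\norm{\xi}\big)^2}{2(1-\tau)}.
\end{align*}
In the last expression, the coefficient of $\norm{s}^2$ is
\begin{align}
c(1-\tau)^2+\frac{\tau^2(1+\tau)^2}{2(1-\tau)}=c-\frac{1+\tau}{1-\tau}\,\tau(1-2\tau)\leq c-\kappa. \label{eq:half}
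\end{align}
Since $\tau<1/2$, the coefficients of $\norm{s}\norm{\xi}$ and $\norm{\xi}^2$ are at most $5$ and $7$. Using $5\norm{s}\norm{\xi}\leq\frac\kappa4\norm{s}^2+\frac{25}{\kappa}\norm{\xi}^2$ and $7\leq1/\kappa$, we get
\[
d(a^+)+c\norm{\hat s}^2\leq d(a)+\Big(c-\frac{3\kappa}{4}\Big)\norm{s}^2+\frac{26}{\kappa}\norm{\xi}^2=H-\frac\kappa2\norm{s}^2.
\]
Finally, for $c':=c-\kappa/4$, Young's inequality gives
\[
c'\norm{s^+}^2\leq c\norm{\hat s}^2+\frac{cc'}{c-c'}\norm{\xi^+}^2\leq c\norm{\hat s}^2+\frac3\kappa\norm{\xi^+}^2,
\]
and \eqref{eq:Hpath} follows.
\subsection*{Case 2: quadratic objectives}
Solving \eqref{eq:flow} gives $\hat s=M\lambda-\psi(X)s$, where $\psi(u):=(1-e^{-u})/u-e^{-u}$. The function $\psi$ is nonnegative on $[0,\infty)$ and vanishes at $0$ and at infinity. At a positive critical point, $e^u=1+u+u^2$ and $\psi(u)=u/(1+u+u^2)\leq1/3$. Hence $\norm{\psi(X)}\leq1/3$. Since $M\lambda=s^++\psi(X)s+\xi^+$, $0\preceq M\preceq I$ and $\tau\leq1$,
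\begin{align*}
\frac1\tau\big(\ip{\lambda^+,M\lambda^+}-\ip{\lambda,M\lambda}\big)&=-2\ip{M\lambda,s^+}+\tau\ip{s^+,Ms^+}\\
&\leq-\norm{s^+}^2+\frac23\norm{s}\norm{s^+}+2\norm{\xi^+}\norm{s^+}\\
&\leq-\frac12\norm{s^+}^2+\frac13\norm{s}^2+6\norm{\xi^+}^2.
\end{align*}
Thus $H^+\leq H-\frac16\norm{s}^2+6\norm{\xi^+}^2$, which implies \eqref{eq:Hpath}.
\end{proof}

We state the main theorem in the original variables. For a KKT point $(x^*,\lambda^*)$, let
\[
R:=\frac1\beta\norm{\lambda^0-\lambda^*}^2+\beta\norm{Ax^0-b}^2+\beta\sum_{i=1}^n\norm{A_i(x_i^0-x_i^*)}^2.
\]
\begin{theorem}
\label{thm:main}
In setting (i) or (ii), suppose that $\omega\leq\kappa^2/25000$. Then the iterates $(x^k,\lambda^k)$ of Algorithm~\ref{alg:rp} converge almost surely to a KKT point of $(P)$. Moreover, there is a constant $C$, depending only on $\tau$, such that
\begin{align}
\sum_{k=1}^\infty\E\Big[f(x^k)-f(x^*)-\ip{\lambda^*,Ax^k-b}+\beta\norm{Ax^k-b}^2\Big]\leq CR, \label{eq:sum}
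\end{align}
and the averages $\bar x^K:=\frac1K\sum_{k=1}^Kx^k$ satisfy
\begin{align}
\E\norm{A\bar x^K-b}^2\leq\frac{CR}{\beta K^2},\qquad\E|f(\bar x^K)-f(x^*)|\leq\frac{CR+\norm{\lambda^*}\sqrt{CR/\beta}}{K}. \label{eq:erg}
\end{align}
\end{theorem}
\begin{remark}
The condition on $\omega$ can be checked one block at a time. It involves neither $n$ nor $\norm{A}$, although $\norm{A}^2$ can be $n$ times larger than $\max_i\norm{A_i}^2$.
\end{remark}
\begin{remark}
By strong convexity, the quantity in brackets in \eqref{eq:sum} is at least $\frac12\sum_i\mu_i\norm{x_i^k-x_i^*}^2$. Hence \eqref{eq:sum} also bounds the mean square distances to the solution.
\end{remark}
\begin{proof}
Assume \eqref{eq:normal}. Let $\epsilon:=\kappa/52$ and
\[
V_k:=H_k+\epsilon\Big(\frac1\tau\norm{\lambda^k}^2-2\norm{s^k}^2\Big)+\frac{233}{\kappa}Z_k.
\]
Since $H_k\geq\frac13\norm{s^k}^2$, we have $V_k\geq\frac\epsilon\tau\norm{\lambda^k}^2\geq0$. Add $\epsilon$ times \eqref{eq:mult} to \eqref{eq:H} and use \eqref{eq:Y}. Since $13\epsilon=\kappa/4$, this gives
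\[
\E_kV_{k+1}\leq V_k-\frac\kappa4\norm{s^k}^2-\epsilon\,\E_kf(x^{k+1})+\Big(16\epsilon-\frac1\kappa\Big)Z_k+\Big(\frac{465}{\kappa}+13\epsilon-\frac\epsilon\omega\Big)\E_kZ_{k+1}.
\]
The last two coefficients are nonpositive, because $16\epsilon\leq1/\kappa$ and $\epsilon/\omega\geq25000/(52\kappa)>466/\kappa$. Therefore,
\begin{align}
\E_kV_{k+1}\leq V_k-\frac\kappa4\norm{s^k}^2-\epsilon\,\E_kf(x^{k+1}). \label{eq:V}
\end{align}
Since $d(a^0)=0$ and $M\preceq I$, $V_0$ is at most $\norm{\lambda^0}^2+\norm{s^0}^2+Z_0$ times a constant that depends only on $\tau$. Summing \eqref{eq:V} proves \eqref{eq:sum}. It also shows that, in the original variables, $\E\norm{\lambda^K-\lambda^*}^2\leq C\beta R$. The first bound in \eqref{eq:erg} now follows from $A\bar x^K-b=(\lambda^0-\lambda^K)/(\tau\beta K)$, after increasing $C$. The second follows from the first, \eqref{eq:sum} and the convexity of $f$.

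We now prove almost sure convergence. By \eqref{eq:sum}, $\sum_k\E\norm{x^k}^2<\infty$. Hence $\sum_k\E Y_k<\infty$, and by \eqref{eq:xi}, $x^k$, $s^k$, $Z_k$ and $\xi^k$ tend to zero almost surely. During iteration $k$,
\[
\norm{r(t_i)-\lambda^k}\leq\norm{s^k}+\sum_j\norm{A_j(x_j^{k+1}-x_j^k)}\to0,\qquad g_i(r(t_i))=A_ix_i^{k+1}\to0.
\]
Since each $g_i$ is Lipschitz, $\nabla d(\lambda^k)\to0$.

The nonnegative supermartingale $V_k$ converges almost surely. So $\{\lambda^k\}$ is bounded, and its cluster points are Lagrange multipliers. In setting (i), $a^k-\lambda^k\to0$ and $0\leq d(a^k)\leq\ip{\nabla d(a^k),a^k}\to0$. In setting (ii), $0\leq\ip{\lambda^k,M\lambda^k}\leq\ip{\lambda^k,\nabla d(\lambda^k)}\to0$. Thus $H_k\to0$, and so $\norm{\lambda^k}$ converges.

In the original variables, we have shown that $\norm{\lambda^k-\lambda^*}$ converges almost surely for each fixed multiplier $\lambda^*$. As in \cite{CP}, we apply this to a countable dense set of multipliers and conclude that, almost surely, it holds for all multipliers at once. Choosing $\lambda^*$ to be a cluster point of $\{\lambda^k\}$ completes the proof.
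\end{proof}

\section{Randomly Permuted ADMM with a Long Dual Step}
The restriction $\tau<1/2$ entered the proof through \eqref{eq:half}. In this section we show that it is necessary. The idea is that a stiff gradient flow can imitate a long sequence of projections, and such a sequence can turn a vector through a large angle with almost no loss of length. The latter device is classical; see, e.g., \cite{KM}.

Let $\be:=(1,0)\in\reals^2$ and $m\geq3$. For $1\leq j\leq m$, let $\cK_j$ be the closed convex cone of vectors with polar angle in $[j\pi/m,\pi]$. Let $\cK_j'$ be the image of $\cK_j$ under the reflection $(u,v)\mapsto(-u,v)$. Define
\[
\cC_0:=\{(u,v):\ |u|\leq5/3\},\qquad\cC_j:=\cC_0\cap(\be+\cK_j)\cap(-\be+\cK_j').
\]
These closed convex sets decrease with $j$ and are invariant under the reflection, and $\cC_m$ is the segment $[-\be,\be]$. Let $P_j$ be the projection onto $\cC_j$, and let
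\[
q_N(r):=\frac12\sum_{j=0}^mN^{m+1-j}\dist(r,\cC_j)^2.
\]
\begin{lemma}
\label{lem:stiff}
Let $\dot\rho=s-\nabla q_N(\rho)$ and $\rho(0)=r_0$. As $N\to\infty$, the point $\rho(1)$ converges to
\[
\Phi(r_0,s):=P_m\big(P_m\cdots P_1P_0r_0+s\big),
\]
uniformly for $(r_0,s)$ in bounded sets.
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:stiff}.
\end{proof}

\begin{theorem}
\label{thm:long}
Let $\tau\in[1/2,2)$ and $K\geq1$. There are constants $L,c,n_0>0$ such that, for every $n\geq n_0$, there are an instance of $(P)$ with $\beta=1$ and $\omega=L/n$, and a starting point with $R\leq12/(2-\tau)^2$, for which Algorithm~\ref{alg:rp} satisfies
\[
\Pr\big(\norm{Ax^k-b}\geq1\ \mbox{for all }k\leq K\big)\geq1-Ke^{-cn}.
\]
If $\tau>1/2$, then the constants, the instance and the starting point do not depend on $K$.
\end{theorem}
\begin{remark}
Hence, for $\tau\in[1/2,2)$, the bound \eqref{eq:sum} cannot hold under any condition $\omega\leq\omega_n$ with $n\omega_n\to\infty$. For $\tau>1/2$, including $\tau=1$, the method can need $e^{\Omega(n)}$ iterations to bring the residual below $1$. We do not claim that it never converges on these instances.
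\end{remark}
\begin{proof}
Let $\sigma:=2/(2-\tau)\geq4/3$, and define
\[
\lambda_\pm:=\pm(\sigma-1)\be,\qquad s_\pm:=\mp\sigma\be.
\]
In every iteration,
\begin{align}
s^+=\lambda-r(1),\qquad\lambda^+=(1-\tau)\lambda+\tau r(1). \label{eq:update}
\end{align}
So if $(\lambda,s)=(\lambda_\pm,s_\pm)$ and $r(1)=\mp\be$, then $(\lambda^+,s^+)=(\lambda_\mp,s_\mp)$. We construct an instance on which the method follows this orbit of period two.

\subsection*{Step 1: the limiting map}
The point $r_0:=\lambda_+-s_+=(2\sigma-1)\be$ satisfies $P_0r_0=\frac53\be$. We claim that
\[
p_j:=P_j\cdots P_0r_0=\be+\tfrac23\cos^j(\pi/m)\,\big(\cos(j\pi/m),\sin(j\pi/m)\big),\qquad 0\leq j\leq m.
\]
Indeed, for $j\geq1$ the point on the right is the projection of the preceding one onto $\be+\cK_j$. Its first coordinate lies in $[1/3,5/3]$, and a point of $\be+\cK_j$ with nonnegative first coordinate also lies in $-\be+\cK_j'$. So this point belongs to $\cC_j$, and the claim follows by induction. With $c_m:=\cos^m(\pi/m)$, which tends to $1$, we obtain
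\begin{align}
p_m+s_+=\big(1-\tfrac23c_m-\sigma\big)\be. \label{eq:land}
\end{align}

\subsection*{Step 2: choice of parameters}
Let $\Omega_\pm:=\{(\lambda,s):\ \norm{\lambda-\lambda_\pm}\leq\delta,\ \norm{s-s_\pm}\leq2\delta\}$.

If $\tau>1/2$, then $\sigma>4/3$, and we fix $m$ so that the coefficient in \eqref{eq:land} is less than $-1$. By continuity and symmetry, there is a $\delta\in(0,1/6]$ such that $\Phi(\lambda-s,s)=\mp\be$ on $\Omega_\pm$. Put $\eta:=\delta(1-|1-\tau|)/2$.

If $\tau=1/2$, put $\delta:=0$ and $\eta:=4^{-K}$. By \eqref{eq:land}, we can fix $m$ so that $\norm{\Phi(\lambda_\pm-s_\pm,s_\pm)\pm\be}\leq\eta/4$.

In both cases, Lemma~\ref{lem:stiff} provides an $N$ for which the flow \eqref{eq:flow}, with $d$ replaced by $q_N$, satisfies
\begin{align}
\norm{\rho(1)\pm\be}\leq\eta/2\qquad\forall\,(\lambda,s)\in\Omega_\pm. \label{eq:close}
\end{align}

\subsection*{Step 3: the instance}
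Let $L$ be a Lipschitz constant of $\nabla q_N$, and let $B\geq\sigma$ bound $\norm{\nabla q_N}$ along all the trajectories in \eqref{eq:close}. Define $\varphi(u):=q_N^*(u)$ for $\norm{u}\leq B$, and $\varphi(u):=+\infty$ otherwise. Take
\[
f_i(x_i):=\frac1n\varphi(nx_i),\qquad A_i:=I_2,\qquad b:=0,\qquad x_i^0:=s_+/n,\qquad\lambda^0:=\lambda_+.
\]
Each $f_i$ is $(n/L)$-strongly convex, so $\omega=L/n$. The pair $(0,0)$ is a KKT point, and $R\leq3\sigma^2$. The dual function is $d=\varphi^*$, and $\nabla d=\nabla q_N$ wherever $\norm{\nabla q_N}\leq B$. Hence \eqref{eq:close} holds for the flow \eqref{eq:flow} of this instance.

All iterates satisfy $\norm{z_i}\leq B/n$. Thus, for $n\geq2L$, Lemma~\ref{lem:couple} gives $\E\norm{r(1)-\rho(1)}\leq4B/\sqrt n$. By \eqref{eq:delete}, changing a single $t_i$ moves $r(1)$ by at most $4B/n$. When $4B/\sqrt n\leq\eta/4$, the bounded differences inequality~\cite{McD} therefore shows that, from any current iterate,
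\begin{align}
\norm{r(1)-\rho(1)}\leq\eta/2 \label{eq:good}
\end{align}
with probability at least $1-e^{-cn}$, where $c:=\eta^2/(128B^2)$. So \eqref{eq:good} holds in each of the first $K$ iterations with probability at least $1-Ke^{-cn}$. We work on this event.

\subsection*{Step 4: following the orbit}
Suppose that $\tau>1/2$ and $(\lambda,s)\in\Omega_\pm$. Then $\norm{r(1)\pm\be}\leq\eta$, and \eqref{eq:update} gives
\[
\norm{\lambda^+-\lambda_\mp}\leq|1-\tau|\delta+\tau\eta\leq\delta,\qquad\norm{s^+-s_\mp}\leq\delta+\eta\leq2\delta.
\]
The iterates therefore alternate between $\Omega_+$ and $\Omega_-$, where $\norm{s}\geq\sigma-2\delta\geq1$.

Suppose that $\tau=1/2$. Let $D_k$ be the larger of the distances from $\lambda^k$ and $s^k$ to the corresponding points of the periodic orbit. By monotonicity of $\nabla d$, the point $\rho(1)$ is $1$-Lipschitz in $\rho(0)$ and in $s$. Hence $r(1)$ is within $3D_k+\eta$ of its value on the orbit, and \eqref{eq:update} gives $D_{k+1}\leq4D_k+\eta$. Since $D_0=0$, we get $D_k\leq4^k\eta/3\leq1/3$, and so $\norm{s^k}\geq1$, for all $k\leq K$.
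\end{proof}

\section{Cyclic ADMM}
Finally, we show that the random order cannot be dispensed with in Theorem~\ref{thm:main}, however small the dual step length is.
\begin{theorem}
\label{thm:cyclic}
For every $\tau\in(0,2)$ there are an integer $m$ and a constant $L$ with the following property. For every positive multiple $n$ of $m$, there is an instance of $(P)$ with quadratic objective, scalar blocks, two constraints and $\omega=L/n$, on which the cyclic ADMM diverges geometrically from some starting point.
\end{theorem}
\begin{proof}
Choose $m\geq3$ with $c_m=\cos^m(\pi/m)>(2-\tau)/(2+\tau)$. For $1\leq j\leq m$, let $w_j:=(\cos(j\pi/m),\sin(j\pi/m))^T$, and let $v_j$ be a unit vector orthogonal to $w_j$. Split the blocks into $m$ consecutive groups of equal size. Take $\beta=1$, $b=0$, $f_i(x_i)=x_i^2/(2\omega)$, and $A_i=v_j$ for $i$ in group $j$.

We look for a starting point that one iteration multiplies by a real number $\zeta<-1$. Such a point has $z_i=z_i^+/\zeta$. By \eqref{eq:jump}, each block of group $j$ then multiplies $r$ by $\big(I+(1-1/\zeta)\omega v_jv_j^T\big)^{-1}$. The whole sweep multiplies $r$ by
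\[
\Pi(\zeta):=G_m\cdots G_1,\qquad G_j:=w_jw_j^T+\big(1+(1-1/\zeta)\omega\big)^{-n/m}v_jv_j^T.
\]
Conversely, given $\zeta$ and $r(0)$, run this recursion, set $x_i^+:=\omega A_i^Tr(t_i)$ and $x_i:=x_i^+/\zeta$, and put $\lambda:=r(0)+s$. The sweep from $(x,\lambda)$ then produces $x^+=\zeta x$, and $(\zeta-1)s=r(0)-r(1)$. Substituting these relations into the remaining requirement $\lambda-\tau\zeta s=\zeta\lambda$ turns it into
\[
\Pi(\zeta)r(0)=\chi(\zeta)r(0),\qquad\chi(\zeta):=1+\frac{(\zeta-1)^2}{(1+\tau)\zeta-1}.
\]
So it suffices to find a zero $\zeta<-1$ of $\det(\Pi(\zeta)-\chi(\zeta)I)$.

As $\zeta\to-\infty$, we have $\chi(\zeta)\to-\infty$ and $\norm{\Pi(\zeta)}\leq1$, so the determinant is positive. At $\zeta=-1$, we have $\chi=-(2-\tau)/(2+\tau)$ and $(1+2\omega)^{-n/m}\leq(1+2L/m)^{-1}$. Hence, as $L\to\infty$, $\Pi(-1)$ converges uniformly in $n$ to $w_mw_m^T\cdots w_1w_1^T$, which has rank one and trace $-c_m$. The determinant at $\zeta=-1$ therefore tends to $\chi(\chi+c_m)<0$. Thus, for large $L$, a zero $\zeta<-1$ exists. Since $\chi(\zeta)<1$, a corresponding eigenvector $r(0)$ gives $s\neq0$, and $\norm{Ax^k-b}=|\zeta|^k\norm{s}$.
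\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:flow}}
\label{app:flow}
\begin{proof}
The function $h(\rho(t))$ has derivative $-\norm{\dot\rho(t)}^2\leq0$. Hence, by convexity,
\[
\frac{d}{dt}\,\frac12\norm{\rho(t)-\rho(1)}^2=\ip{\nabla h(\rho(t)),\rho(1)-\rho(t)}\leq h(\rho(1))-h(\rho(t))\leq0,
\]
which proves the first statement.

For \eqref{eq:sharp}, let $u_0:=\norm{\rho(0)-a}$ and $u_1:=\norm{\rho(1)-a}$. By continuity in $a$, we may assume that both are positive. Define
\[
\theta:=u_1-u_0,\qquad\ell(t):=u_0+\theta t,\qquad\Psi(t):=\frac{t}{u_0\ell(t)},\qquad v(t):=\frac{\rho(t)-a}{\ell(t)}.
\]
Then $\dot\Psi=\ell^{-2}$, $\dot\rho=\theta v+\ell\dot v$ and $\norm{v(0)}=\norm{v(1)}=1$. Convexity gives $h(\rho)-h(a)\leq-\ip{\dot\rho,\rho-a}$. Therefore,
\begin{align*}
-\frac{d}{dt}\Big[\Psi\,\big(h(\rho)-h(a)\big)\Big]&\geq\frac{1}{\ell^2}\ip{\dot\rho,\rho-a}+\Psi\norm{\dot\rho}^2\\
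&=\ip{v,\dot v}+\frac{\theta}{u_0}\big(\norm{v}^2+2t\ip{v,\dot v}\big)+\frac{t\ell}{u_0}\norm{\dot v}^2\\
&\geq\frac{d}{dt}\Big[\Big(\frac12+\frac{\theta t}{u_0}\Big)\norm{v}^2\Big].
\end{align*}
Integrating over $[0,1]$ gives $\big(h(\rho(1))-h(a)\big)/(u_0u_1)\leq-\theta/u_0$, which is \eqref{eq:sharp}.
\end{proof}

\section{Proof of Lemma~\ref{lem:stiff}}
\label{app:stiff}
\begin{proof}
Let $N_j:=N^{m+1-j}$, $p_{-1}:=r_0$ and $p_j:=P_jp_{j-1}$. Since $0\in\cC_j$, we have $\norm{p_j}\leq\norm{r_0}$. The constants implied below depend only on $m$ and on bounds for $\norm{r_0}$ and $\norm{s}$. We split $[0,1]$ into $m+1$ short stages, indexed by $j=0,\ldots,m$, followed by a final stage.

Stage $j$ has length $(\log N)/N_j$. Measuring time from its beginning, we compare $\rho$ with the curve
\[
\gamma(t):=p_j+e^{-N_jt}(p_{j-1}-p_j).
\]
This curve lies in $\cC_l$ for all $l<j$, and $P_j\gamma(t)=p_j$. Hence,
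\[
\dot\gamma-\big(s-\nabla q_N(\gamma)\big)=-s+\sum_{l>j}N_l(\gamma-P_l\gamma)=O(N_j/N).
\]
Since $\nabla q_N$ is monotone, $\norm{\rho-\gamma}$ grows by $O((\log N)/N)$ during the stage. At the end of the stage, $\norm{\gamma-p_j}=O(1/N)$. By induction, the short stages end at a time $T=O((\log N)/N)$ at which $\norm{\rho(T)-p_m}=O((\log N)/N)$.

On $[T,1]$, we compare $\rho$ with $\gamma(t):=P_m(p_m+(t-T)s)$. Because $\cC_m$ is a segment, for almost every $t$ the vector $\nu:=s-\dot\gamma$ is normal to $\cC_m$ at $\gamma(t)$, and $\norm{\nu}\leq\norm{s}$. Since $\gamma$ lies in every $\cC_j$, we also have $\ip{\nabla q_N(\rho),\rho-\gamma}\geq N\dist(\rho,\cC_m)^2$. Therefore,
\[
\frac{d}{dt}\,\frac12\norm{\rho-\gamma}^2=\ip{\nu-\nabla q_N(\rho),\rho-\gamma}\leq\norm{s}\dist(\rho,\cC_m)-N\dist(\rho,\cC_m)^2\leq\frac{\norm{s}^2}{4N}.
\]
Finally, $\norm{\gamma(1)-\Phi(r_0,s)}\leq T\norm{s}$. It follows that $\norm{\rho(1)-\Phi(r_0,s)}=O(N^{-1/2})$.
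\end{proof}
\end{document}
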